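\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\sEnd}{\mathcal End}
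\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\title{Tilting bundles on conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complex threefold with a conic bundle structure over a rational surface with big anticanonical class admits a tilting bundle if and only if its third Betti number vanishes. Over an arbitrary rational surface $S$, the same holds when the ramification curve $\Delta$ satisfies $|2K_S+\Delta|=\varnothing$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A vector bundle on a smooth projective variety $X$ is tilting if it has no higher self-extensions and generates $\Db(X)$. Bakhtary has proposed the following existence statement in dimension three.

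\begin{conjecture}[{\cite[Conjecture~8.3]{Bak26}}]\label{conj:main}
Every smooth projective rational threefold $X$ over $\CC$ with $b_3(X)=0$ admits a tilting bundle.
\end{conjecture}

The condition on $b_3$ is necessary \cite[Theorem~5.1]{BH13}. The two-dimensional model for the conjecture is the theorem of Hille and Perling that every rational surface carries a tilting bundle \cite[Theorem~1.1]{HP14}.

We study the conjecture for conic bundles. By a \emph{conic bundle} we mean a flat morphism $f\colon X\to S$ with connected fibers, from a smooth projective threefold to a smooth projective surface, such that $-K_X$ is $f$-ample. Its generic fiber defines a class $\beta\in\Br(\CC(S))$ of order at most two. We write $\Delta\subset S$ for the ramification curve of $\beta$. When $\rho(X/S)=1$, this is the usual discriminant curve.

\begin{theorem}\label{thm:main}
Let $X\to S$ be a conic bundle over a rational surface, with ramification curve $\Delta$. If $b_3(X)=0$ and $|2K_S+\Delta|=\varnothing$, then $X$ admits a tilting bundle.
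\end{theorem}

The second hypothesis often follows from the first, and then we obtain a complete answer.

\begin{corollary}\label{cor:big}
Let $X\to S$ be a conic bundle over a rational surface, and suppose that $-K_S$ or $\Delta$ is big. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ admits a tilting bundle;
\item $\Db(X)$ admits a tilting object;
\item $b_3(X)=0$.
\end{enumerate}
\end{corollary}

In particular, Conjecture~\ref{conj:main} holds for all conic bundles over toric surfaces and over weak del Pezzo surfaces. By \cite[Theorem~1.1]{Bak26}, it then holds for their iterated blowups along smooth centers.

We do not prove the conjecture in general. Shokurov's conjectural rationality criterion predicts that $|2K_S+\Delta|=\varnothing$ for every rational conic bundle; see \cite{Sho84} and \cite[\S1]{Pro18}. If this is so, Theorem~\ref{thm:main} covers every conic bundle to which Conjecture~\ref{conj:main} applies. Del Pezzo fibrations, and threefolds whose minimal model programs pass through singular varieties, are not treated here.

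The conjecture was known for Fano threefolds \cite[Theorem~1.2]{Bak26}, for projective bundles, and for blowups of these varieties along smooth centers \cite[Theorem~1.1 and \S5]{Bak26}. For conic bundles with singular fibers, Kuznetsov described the derived category in terms of the even Clifford algebra \cite[Theorem~4.2]{Kuz08}. When $S$ is minimal and $X$ is rational, Bernardara and Bolognesi decomposed the Clifford component into exceptional objects and derived categories of curves \cite{BB13}. Such a decomposition does not by itself provide a tilting object, since it does not control the extensions between its components.

Two points require new arguments. First, a blowup of the base does not in general correspond to a blowup of the threefold. The associated conic bundles of relative Picard number one differ also by flops and elementary transformations, to which the blowup theorem does not apply. We therefore carry out the induction on quaternion orders. Second, the induction may end on a Hirzebruch surface of arbitrarily large degree, and $\Delta$ may contain fibers of the ruling. We construct one explicit order that handles all of these cases. The outcome is the following analogue of the Hille--Perling theorem; standard orders are defined in Subsection~\ref{subsec:orders}.

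\begin{theorem}\label{thm:orders}
Let $\cA$ be a standard order on a rational surface $S$, with discriminant $\Delta$. Suppose that every connected component of $\Delta$ is a smooth curve of genus one or a cycle of rational curves, and that $|2K_S+\Delta|=\varnothing$. Then $\cA$ admits a tilting bundle.
\end{theorem}

Several ingredients come from earlier work. The correspondence between conic bundles and quaternion orders is due to Artin and Mumford \cite{AM72}. Our contractions form a special case of the minimal model program for orders of Chan and Ingalls \cite{CI05}. Semiorthogonal decompositions for blowups of noncommutative surfaces were obtained by Van den Bergh \cite{VdB01}. Rains studied the derived categories of noncommutative ruled and rational surfaces and their relation to maximal orders \cite{Rai19}. We prove the decompositions that we need directly, because we must keep track of local freeness. The use of universal extensions comes from \cite{HP14}, and the step from a torsion sheaf to a vector bundle parallels \cite[Theorem~3.1]{Bak26}.

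\subsection{Outline of the proof}

After blowing down curves, we may assume that $\rho(X/S)=1$. The vanishing of $b_3(X)$ then says that each connected component of $\Delta$ is an elliptic curve or a cycle (Lemma~\ref{lem:betti}). Together with $|2K_S+\Delta|=\varnothing$, this allows us to contract $(-1)$-curves $E$ with $\Delta\cdot E\le1$ until $\Delta$ becomes an anticanonical curve on $\PP^2$ or on a Hirzebruch surface (Proposition~\ref{prop:contraction}).

On $\PP^2$, the class $\beta$ is represented by the Clifford algebra of a net of conics, and three Clifford modules form a tilting bundle. On a Hirzebruch surface, the equation of $\Delta$ is a binary quadratic form over $\PP^1$ whose discriminant has degree four. A factorization of this discriminant into two quadrics gives two double covers of $\PP^1$, both rational. We construct an order whose derived category is glued from the derived categories of these two covers (Proposition~\ref{prop:ruled}).

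We then reverse the contractions. Each blowup adds one module $N$ supported on the exceptional curve. The main point is that the dual of $N$ is generated by its global sections as a module over the order (Lemma~\ref{lem:dual}). This gives the vanishing of the relevant $\Ext^2$ groups, and it also makes the universal extension of $N$ by the previous tilting bundle locally free. A last universal extension passes from $S$ to $X$.

\subsection{Organization of the article}

Section~\ref{sec:preliminaries} contains the gluing lemma and the facts about orders and conic bundles used later. Section~\ref{sec:construction} gives the construction. Subsection~\ref{subsec:contraction} reduces the base to the two initial cases, which are treated in Subsections~\ref{subsec:plane} and~\ref{subsec:ruled}. Subsections~\ref{subsec:blowup} and~\ref{subsec:lifting} carry a tilting bundle through a blowup. The results stated above are proved in Subsection~\ref{subsec:proofs}.

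\section{Universal extensions and quaternion orders}\label{sec:preliminaries}

The ground field is $\CC$, and surfaces are smooth, connected, and projective. Modules are coherent left modules unless otherwise stated. Generation always refers to thick subcategories. A cycle of rational curves may consist of one rational curve with one node.

\subsection{Universal extensions}

We use the following lemma both for coherent sheaves on a threefold and for modules over an order.

\begin{lemma}[cf.~\cite{HP14}]\label{lem:gluing}
Let $P$ and $Q$ be objects of a $\CC$-linear abelian category with finite-dimensional Ext groups. Suppose that neither has higher self-extensions, and that
\[
\Ext^k(P,Q)=0\quad(k\ge0),\qquad \Ext^k(Q,P)=0\quad(k\ge2).
\]
Let
\begin{equation}\label{eq:universal}
0\longrightarrow P^{\oplus m}\longrightarrow V\longrightarrow Q\longrightarrow0
\end{equation}
be the extension defined by a basis of $\Ext^1(Q,P)$. Then $P\oplus V$ has no higher self-extensions and generates the same subcategory as $P\oplus Q$.
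\end{lemma}

\begin{proof}
Let $k>0$. The connecting map $\Hom(P^{\oplus m},P)\to\Ext^1(Q,P)$ is surjective, so $\Ext^k(V,P)=0$. The vanishing of $\Ext^*(P,Q)$ gives
\[
\Ext^k(P,V)\simeq\Ext^k(P,P^{\oplus m})=0,\qquad
\Ext^k(V,Q)\simeq\Ext^k(Q,Q)=0.
\]
Applying $\Hom(V,-)$ to \eqref{eq:universal} now yields $\Ext^k(V,V)=0$. The assertion on generation follows from \eqref{eq:universal}.
\end{proof}

\subsection{Standard orders}\label{subsec:orders}

For elements $x,y$ of a commutative ring $R$, let $(x,y)_R$ be the $R$-algebra with generators $i,j$ and relations $i^2=x$, $j^2=y$, $ij=-ji$.

\begin{definition}\label{def:standard}
Let $\Delta$ be a nodal curve on a surface $S$. A \emph{standard order} with discriminant $\Delta$ is a sheaf $\cA$ of $\cO_S$-algebras, locally free of rank four, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At each closed point $s$, there are parameters $u,v$ of $R=\widehat\cO_{S,s}$ such that the completion of $\cA$ is
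\[
(1,1)_R\simeq M_2(R),\qquad
(u,1)_R\simeq\begin{pmatrix}R&R\\uR&R\end{pmatrix},\qquad\text{or}\qquad (u,v)_R,
\]
and the local equation of $\Delta$ is $1$, $u$, or $uv$, respectively.
\item The class of $\cA$ in $\Br(\CC(S))$ is ramified along every component of $\Delta$.
\end{enumerate}
An \emph{$\cA$-bundle} is an $\cA$-module that is locally free over $\cO_S$. It is a \emph{tilting bundle} if it has no higher self-extensions over $\cA$ and generates $\Db(S,\cA)$.
\end{definition}

\begin{lemma}\label{lem:binary}
Let $R=\CC[[s,t]]$, and let $A$ be the $R$-algebra with generators $r,w$ and relations
\begin{equation}\label{eq:clifford}
r^2=a,\qquad rw+wr=2b,\qquad w^2=c.
\end{equation}
Put $\delta=b^2-ac$. Suppose that $\delta$ is a unit, or defines a smooth curve, or defines a node at which $a,b,c$ all vanish. Then $A$ has the corresponding form in Definition~\ref{def:standard}\textup{(i)}.
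\end{lemma}

\begin{proof}
In the first two cases the binary form $(a,b,c)$ is nonzero modulo the maximal ideal $\mathfrak m$. It can therefore be diagonalized, and the assertion follows because units of $R$ are squares.

In the third case its linear part is a pencil with exactly two singular members. These have rank one and distinct kernels. In a basis given by the kernels, we have $\mathfrak m=(a,c)$ and $b=b_1a+b_2c$ with $b_1,b_2\in\mathfrak m$. By Hensel's lemma there is $\lambda\in R$ with $\lambda=1+b_1b_2\lambda^2$. The generators $r-\lambda b_2w$ and $w-\lambda b_1r$ anticommute, and their squares generate $\mathfrak m$.
\end{proof}

\begin{lemma}\label{lem:projective}
A module over a standard order $\cA$ is locally projective if and only if it is an $\cA$-bundle. Consequently every module has a resolution of length at most two by $\cA$-bundles, and a module of pure dimension one has local projective dimension one.
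\end{lemma}

\begin{proof}
Let $A$ be the completion of $\cA$ at a closed point. Its radical is generated by a normal regular sequence $z_1,z_2$, namely $u,v$, or $i,v$, or $i,j$ in the three cases. The squares $z_1^2,z_2^2$ form a system of parameters of $R$.

Let $M$ be a finite $A$-module that is free over $R$. Then $z_1$ is regular on $M$. The quotient $M/z_1M$ has positive depth and is killed by $z_1^2$, so $z_2$ is regular on it. Thus $\operatorname{Tor}_1^A(A/\operatorname{rad}A,M)=0$, and $M$ is projective. The converse is clear. The remaining assertions follow by taking syzygies.
\end{proof}

\begin{lemma}\label{lem:morita}
Let $\cA$ and $\cA'$ be standard orders on $S$ with the same class in $\Br(\CC(S))$. Then $\cA$ admits a tilting bundle if and only if $\cA'$ does.
\end{lemma}

\begin{proof}
We may regard both as orders in one quaternion algebra over $\CC(S)$. They are reflexive, and Azumaya outside $\Delta$. At a generic point of $\Delta$ they are hereditary by Lemma~\ref{lem:projective}, and the completed quaternion algebra is a division algebra. Hence both orders are maximal; see \cite[\S\S11 and~39]{Rei75}.

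Let $M$ be the reflexive hull of $\cA'\cdot\cA$. This bimodule is locally free over $\cO_S$, so it is locally projective on both sides; Lemma~\ref{lem:projective} applies equally to right modules. By maximality, each order is the endomorphism algebra of $M$ over the other. Thus $M$ defines a Morita equivalence, and this equivalence preserves locally projective modules.
\end{proof}

\subsection{The Clifford algebra of a conic bundle}\label{subsec:conic}

Let $f\colon X\to S$ be a conic bundle with $\rho(X/S)=1$. We recall its structure from \cite[Chapter~I]{Bea77} and \cite[\S3]{Pro18}. It is defined by a ternary quadratic form with values in a line bundle. The discriminant curve $\Delta$ is nodal. The form has rank two on the smooth locus $\Delta_{\mathrm{reg}}$ and rank one at the nodes. The components of the fibers define an \'etale double cover of $\Delta_{\mathrm{reg}}$. This cover is connected over each component of $\Delta_{\mathrm{reg}}$ and represents the residue of $\beta$.

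Let $\cB_0$ be the even Clifford algebra of the form; its generic class is $\beta$. After splitting off a unit from the form, we see that $\cB_0$ is locally given by \eqref{eq:clifford}. By Lemma~\ref{lem:binary}, it is a standard order with discriminant $\Delta$.

By \cite[Theorem~4.2 and its proof]{Kuz08}, there is a vector bundle $\cE$ on $X$ with a right $f^*\cB_0$-action such that
\begin{equation}\label{eq:kuznetsov}
\Db(X)=\bigl\langle\Psi\Db(S,\cB_0),\,f^*\Db(S)\bigr\rangle,
\qquad \Psi(M)=\cE\otimes^{\mathbf L}_{f^*\cB_0}f^*M,
\end{equation}
with $\Psi$ and $f^*$ fully faithful. Here we have twisted the cited decomposition by a line bundle. Left and right modules are identified by the canonical involution of $\cB_0$.

\begin{lemma}\label{lem:betti}
Suppose that $S$ is rational and $\rho(X/S)=1$. Then $b_3(X)=0$ if and only if
\begin{equation}\label{eq:genus-one}
\begin{gathered}
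\text{every connected component of $\Delta$ is a smooth curve}\\
\text{of genus one or a cycle of rational curves.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Write $e$ for the topological Euler characteristic. The fibers over $\Delta_{\mathrm{reg}}$ have $e=3$, and all other fibers have $e=2$. Thus $e(X)=2e(S)+e(\Delta_{\mathrm{reg}})$. Since $h^1(\cO_X)=h^2(\cO_X)=0$, we have $b_1(X)=0$ and $b_2(X)=b_2(S)+1$. It follows that
\[
b_3(X)=-e(\Delta_{\mathrm{reg}}).
\]
Every component of $\Delta_{\mathrm{reg}}$ has a connected \'etale double cover. Its Euler characteristic is therefore nonpositive, and is zero exactly when the component is a complete curve of genus one or $\CC^\times$. This proves the assertion.
\end{proof}

\section{Construction of tilting bundles}\label{sec:construction}

We first prove Theorem~\ref{thm:orders}, by induction on the Picard number of the surface. The passage to the threefold is made in the last subsection.

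\subsection{Contraction to an anticanonical pair}\label{subsec:contraction}

Let $S$ be rational, and let $\Delta\ne\varnothing$ be a nodal curve satisfying \eqref{eq:genus-one}. Then $\omega_\Delta\simeq\cO_\Delta$. Since $H^1(S,\omega_S)=0$, a nowhere vanishing section of $\omega_\Delta$ lifts to $S$. We obtain an effective divisor, possibly zero,
\begin{equation}\label{eq:Z}
Z\in|K_S+\Delta|,\qquad Z\cap\Delta=\varnothing.
\end{equation}

\begin{lemma}\label{lem:big}
If $-K_S$ or $\Delta$ is big, then $|2K_S+\Delta|=\varnothing$.
\end{lemma}

\begin{proof}
In either case $\Delta\sim Z-K_S$ is big. If $2K_S+\Delta\sim2Z-\Delta$ were effective, then $Z$ would be big too. The positive parts of the Zariski decompositions of $Z$ and $\Delta$ would be nef and big with disjoint supports. This contradicts the Hodge index theorem.
\end{proof}

Call a $(-1)$-curve $E$ \emph{admissible} if $\Delta\cdot E\le1$. There are three possibilities:
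\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E$ is disjoint from $\Delta$;
\item $E\not\subset\Delta$, and $E$ meets $\Delta$ transversely in one smooth point;
\item $E$ is a component of a cycle in $\Delta$.
\end{enumerate}
Let $\pi\colon S\to\overline S$ contract $E$, and put $\overline\Delta=\pi_*\Delta$. In the respective cases, $\pi(E)$ lies outside $\overline\Delta$, is a smooth point of $\overline\Delta$, or is a node. The curve $\overline\Delta$ is nonempty and again satisfies \eqref{eq:genus-one}. Moreover,
\[
2K_S+\Delta=\pi^*(2K_{\overline S}+\overline\Delta)+(2-\Delta\cdot E)E,
\]
so emptiness of $|2K_S+\Delta|$ passes to $\overline S$.

\begin{proposition}\label{prop:contraction}
Suppose that $|2K_S+\Delta|=\varnothing$. After finitely many contractions of admissible curves, $S$ is $\PP^2$ or a Hirzebruch surface, and $\Delta\in|-K_S|$.
\end{proposition}

\begin{proof}
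We may assume that no admissible curve remains. First we show that $2K_S+\Delta\sim K_S+Z$ is not nef. This is clear if $Z=0$. If $Z\ne0$ and $K_S+Z$ were nef, then $h^2(K_S+Z)=h^0(-Z)=0$, and Riemann--Roch would give
\[
h^0(K_S+Z)\ge1+\tfrac12(K_S+Z)\cdot Z\ge1,
\]
contrary to the hypothesis.

By the cone theorem for the klt pair $(S,\frac12\Delta)$, some extremal ray is spanned by an irreducible curve $\Gamma$ with $(2K_S+\Delta)\cdot\Gamma<0$. If $\Gamma\not\subset\Delta$, then $\Delta\cdot\Gamma\ge0$. If $\Gamma\subset\Delta$, then $Z\cdot\Gamma=0$. In both cases $K_S\cdot\Gamma<0$. The ray is not spanned by a $(-1)$-curve, since that curve would be admissible. Hence $S=\PP^2$, or $\Gamma$ is a fiber of a Hirzebruch surface and $\Delta\cdot\Gamma\le3$.

On $\PP^2$, disjointness in \eqref{eq:Z} forces $Z=0$. On a Hirzebruch surface, $\Delta$ meets every fiber, so $Z$ contains no fiber. Since $Z\cdot\Gamma=\Delta\cdot\Gamma-2\le1$, either $Z=0$ or $Z$ is a section. In the latter case,
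\[
0=\Delta\cdot Z=Z^2-K_S\cdot Z=2Z^2+2,
\]
so $Z$ would be an admissible curve. Therefore $Z=0$.
\end{proof}

In the next two subsections, $\Delta$ is anticanonical, and hence connected. We are given a class $\beta\in\Br(\CC(S))[2]$ ramified exactly along $\Delta$, whose residues are \'etale over $\Delta_{\mathrm{reg}}$. Since $\Br(S)=0$, purity shows that $\beta$ is determined by its residues. If $\Delta$ is smooth, it is thus determined by a connected \'etale double cover of $\Delta$.

If $\Delta$ is a cycle, there is at most one such class, because $\CC^\times$ has only one connected \'etale double cover. Furthermore, $(u,v)_R$ is ramified along both branches of $uv=0$. For a cycle, any algebra satisfying Definition~\ref{def:standard}(i) is therefore a standard order with class $\beta$.

\subsection{The projective plane}\label{subsec:plane}

\begin{proposition}\label{prop:plane}
If $S=\PP^2$, then $\beta$ is the class of a standard order admitting a tilting bundle.
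\end{proposition}

\begin{proof}
We choose a symmetric $3\times3$ matrix $M$ of linear forms whose determinant defines $\Delta$. If $\Delta$ is smooth, let $\eta$ be the line bundle of order two defined by the residue of $\beta$. By \cite[Proposition~4.2]{Bea00}, we can choose $M\colon\cO(-1)^{\oplus3}\to\cO^{\oplus3}$ with cokernel $\eta(1)$. Its principal $2\times2$ minors restrict to squares of sections of $\eta(1)$. Thus the residue of the conic defined by $M$ is the cover associated with $\eta$.

If $\Delta$ is a cycle, it is a triangle, a conic with a transverse line, or a nodal cubic. After a change of coordinates, take respectively
\[
M=\begin{pmatrix}x&0&0\\0&y&0\\0&0&z\end{pmatrix},\qquad
\begin{pmatrix}x&y&0\\y&z&0\\0&0&y\end{pmatrix},\qquad
\begin{pmatrix}z&x&y\\x&y&0\\y&0&x\end{pmatrix}.
\]
Each matrix has rank one at the nodes. By Lemma~\ref{lem:binary}, the even Clifford algebra $\cB_0$ of $M$ is in all cases a standard order, and its class is $\beta$.

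The net of conics defined by $M$ has no base point. For the three displayed matrices this is immediate. Suppose that $\Delta$ is smooth and that $\xi$ is a base point. The linear map $\lambda\mapsto M(\lambda)\xi$ takes values in the plane annihilating $\xi$, so it has a nonzero kernel vector $\lambda$. The adjugate of $M(\lambda)$ is then a multiple of $\xi\xi^{\mathrm t}$. Hence $\det M$ and all its derivatives vanish at $\lambda$, a contradiction.

Let $\cB_1$ be the odd Clifford module, and put $\cB_{k+2}=\cB_k(1)$. The $\cB_k$ are locally projective over $\cB_0$, and $\sHom_{\cB_0}(\cB_k,\cB_l)\simeq\cB_{l-k}$ \cite[\S3]{Kuz08}. Since the three conics have empty intersection, \cite[Theorem~5.5]{Kuz08} shows that three consecutive modules $\cB_k$ generate $\Db(\PP^2,\cB_0)$. Finally,
\[
\cB_0\simeq\cO\oplus\cO(-1)^{\oplus3},\qquad
\cB_1\simeq\cO^{\oplus3}\oplus\cO(-1),
\]
so $\cB_k$ has no higher cohomology for $-2\le k\le2$. Therefore $\cB_0\oplus\cB_1\oplus\cB_2$ is tilting.
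\end{proof}

\subsection{Hirzebruch surfaces}\label{subsec:ruled}

Let $p\colon S\to\PP^1$ be a Hirzebruch surface. Choose a line bundle $\cO_S(1)$ of relative degree one and put $U=p_*\cO_S(1)$. Then
\[
\omega_S^{-1}\simeq\cO_S(2)\otimes p^*\Lambda,\qquad
\Lambda=\cO_{\PP^1}(2)\otimes(\det U)^{-1}.
\]
The equation of $\Delta$ is a binary quadratic form $\delta\in H^0(\operatorname{Sym}^2U\otimes\Lambda)$. Its discriminant is a nonzero section of $\cO_{\PP^1}(4)$.

\begin{lemma}\label{lem:factorization}
There is a factorization $\disc\delta=aa_1$, where each of $a,a_1\in H^0(\cO_{\PP^1}(2))$ has simple zeros. Every node of $\Delta$ lies over a zero of $a$. If $\Delta$ is smooth, the factorization can be chosen so that the residue of $\beta$ is obtained by adjoining $\sqrt a$.
\end{lemma}

\begin{proof}
Let $t$ be a local parameter at a zero of $\disc\delta$. If the fiber $t=0$ is not contained in $\Delta$, the curve has local equation $y^2=\disc\delta$. The zero is then simple if $\Delta$ is smooth there, and double if it has a node. If the fiber is contained in $\Delta$, then $\delta=t\delta'$. Since $\Delta$ is nodal, $\delta'$ has distinct roots on that fiber, and the zero is double.

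Thus all zeros have multiplicity at most two, and the nodes lie over the double zeros. We assign each double zero to both $a$ and $a_1$, and divide the simple zeros equally between them. If $\Delta$ is smooth, it is a double cover of $\PP^1$ with four branch points. Its three connected \'etale double covers correspond to the three partitions of these points into pairs, which gives the last assertion.
\end{proof}

Let $C\to\PP^1$ be the double cover $r^2=a$. It is a smooth rational curve. We identify $\cO_C$ with its direct image on $\PP^1$.

\begin{lemma}\label{lem:ruled-order}
There is a standard order $\cA$ with class $\beta$, containing $p^*\cO_C$, such that $Rp_*\cA=\cO_C$. Locally over $\PP^1$, with fiber coordinates $y_0,y_1$, it is the sheaf associated with the graded algebra
\begin{equation}\label{eq:ruled-presentation}
\cO_{\PP^1}[y_0,y_1]\langle r,w\rangle\big/\bigl(r^2-a,\ rw+wr-2b,\ w^2-c\bigr),
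\qquad \deg r=0,\quad\deg w=1.
\end{equation}
Here $b$ and $c$ are forms of degrees one and two in $y_0,y_1$, and $\delta=b^2-ac$.
\end{lemma}

\begin{proof}
Since $\Nm\cO_C(1)\simeq\cO_{\PP^1}(1)$, there is a line bundle $\cM$ on $C$ with $\Nm\cM\simeq\Lambda$. Over a small open subset of $\PP^1$, trivialize $U$, $\cO_{\PP^1}(1)$, and $\cM$, and use the induced trivialization of $\Lambda$. Consider the graded algebra with generators $r,j$ of degrees zero and one and relations
\[
r^2=a,\qquad j^2=\delta,\qquad rj=-jr.
\]
Multiplying the generator of $\cM$ by a unit $\lambda$ replaces $\delta$ by $\Nm(\lambda)^{-1}\delta=(\lambda^{-1}j)^2$. The associated sheaves therefore glue to an order $\cA_0$ containing $p^*\cO_C$.

We enlarge $\cA_0$ along the two fibers $a=0$. On each of them $\delta$ is a square, possibly zero. Near that fiber, write $\delta=b^2-ac$ and put
\[
w=r^{-1}(b+j).
\]
Then $rw=b+j$, $wr=b-j$, and $w^2=(b^2-\delta)/a=c$. The algebra generated by $r,w$ has presentation \eqref{eq:ruled-presentation}, and it agrees with $\cA_0$ where $a$ is invertible. These two local enlargements define $\cA$. Away from the two fibers, the same presentation holds with $b=0$ and $c=-\delta/a$.

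The basis $1,r,w,rw$ shows that, locally over $\PP^1$,
\[
\cA\simeq p^*\cO_C\oplus\cO_S(-1)^{\oplus2}.
\]
This gives $Rp_*\cA=\cO_C$.

At a node of $\Delta$, the function $a$ is a local parameter by Lemma~\ref{lem:factorization}. Since $b^2-ac$ vanishes there to order two, first $b$ and then $c$ must vanish at the node. Lemma~\ref{lem:binary} now verifies Definition~\ref{def:standard}(i) at every point. If $\Delta$ is smooth, the generic algebra $(a,\delta/y_0^2)$ has residue $a$ along $\Delta$. The discussion at the end of Subsection~\ref{subsec:contraction} shows that $\cA$ is standard with class $\beta$ in all cases.
\end{proof}

Call an $\cA$-module $F$ \emph{$p$-null} if $Rp_*F=0$. The $p$-null modules are closed under extensions.

\begin{lemma}\label{lem:ruled-null}
The category of $p$-null modules is equivalent, over $\PP^1$, to the category of coherent sheaves on a smooth rational double cover $C_1\to\PP^1$. Vector bundles on $C_1$ correspond to $\cA$-bundles.
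\end{lemma}

\begin{proof}
By the projective bundle formula \cite{Orl93}, a coherent sheaf $F$ with $Rp_*F=0$ is canonically $p^*W\otimes\cO_S(-1)$, where $W=p_*(F(1))$. Use the presentation \eqref{eq:ruled-presentation}. An action of $r$ on $F$ is an endomorphism $A$ of $W$. An action of $w$ is a map $F\to F(1)$, and so has the form $y_0A_0+y_1A_1$ with $A_0,A_1\in\End(W)$. The three relations are equivalent to
\[
(xA+y_0A_0+y_1A_1)^2=q(x,y_0,y_1),\qquad q=ax^2+2bx+c.
\]
Thus the $p$-null modules are locally the modules over the full Clifford algebra of the ternary form $q$. This algebra is the algebra of endomorphisms of the functor $F\mapsto W$. The local algebras consequently glue to a sheaf of algebras $\cC$ on $\PP^1$, and the $p$-null modules correspond to $\cC$-modules.

Completing the square gives $q=a(x+b/a)^2-\delta/a$. Hence $\det q$ is a nonzero constant multiple of $(\disc\delta)/a=a_1$. Since $a_1$ has simple zeros, $q$ is locally diagonal with entries $\varepsilon_1,\varepsilon_2,\varepsilon_3a_1$, where the $\varepsilon_k$ are units. The product $\zeta$ of the three corresponding generators is central, and
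\[
\cC\simeq(\varepsilon_1,\varepsilon_2)_{\cO}\otimes_{\cO}
\cO[\zeta]/(\zeta^2+\varepsilon_1\varepsilon_2\varepsilon_3a_1).
\]
So $\cC$ is an Azumaya algebra on a smooth double cover $C_1$ branched at the two zeros of $a_1$. This curve is rational, and the Azumaya algebra splits by Tsen's theorem. Morita equivalence gives the asserted description. A vector bundle on $C_1$ corresponds to a locally free sheaf $W$, and hence to a locally free sheaf $F$.
\end{proof}

\begin{proposition}\label{prop:ruled}
The order $\cA$ of Lemma~\ref{lem:ruled-order} admits a tilting bundle.
\end{proposition}

\begin{proof}
The functor $G\mapsto\cA\otimes^{\mathbf L}_{p^*\cO_C}p^*G$ from $\Db(C)$ to $\Db(S,\cA)$ has right adjoint $Rp_*$. It is fully faithful because $Rp_*\cA=\cO_C$. Let $P$ be the image of $\cO_C\oplus\cO_C(1)$. It is an $\cA$-bundle without higher self-extensions, and it generates the image of the functor.

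Let $Q$ be the $p$-null $\cA$-bundle corresponding to $\cO_{C_1}\oplus\cO_{C_1}(1)$. Extensions between $p$-null modules can be computed in $\operatorname{Coh}(C_1)$, both globally and over open subsets of $\PP^1$. This gives
\[
\Ext^1_{\cA}(Q,Q)=0,\qquad R^1p_*\sEnd_{\cA}(Q)=0.
\]
The Leray spectral sequence then shows that $\Ext^k_{\cA}(Q,Q)=0$ for $k\ge2$ as well.

For any object of $\Db(S,\cA)$, the cone of the adjunction counit has zero direct image. Since $p$ has one-dimensional fibers, the cohomology modules of this cone are $p$-null. They lie in the subcategory generated by $Q$, by Lemma~\ref{lem:ruled-null}. Hence $P\oplus Q$ generates $\Db(S,\cA)$.

Adjunction gives $\Ext^*_{\cA}(P,Q)=0$. All of these properties persist when $Q$ is replaced by $Q_n=Q\otimes p^*\cO_{\PP^1}(-n)$. For $n\gg0$,
\[
\Ext^2_{\cA}(Q_n,P)=H^1\bigl(\PP^1,R^1p_*\sHom_{\cA}(Q,P)\otimes\cO_{\PP^1}(n)\bigr)=0,
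\]
and the higher groups vanish by dimension. Apply Lemma~\ref{lem:gluing} to $P$ and $Q_n$. The resulting extension of $\cA$-bundles is an $\cA$-bundle.
\end{proof}

\subsection{Blowing up a standard order}\label{subsec:blowup}

Let $\cA$ be any standard order on a surface $S$, with discriminant $\Delta$. Let $\pi\colon S'\to S$ be the blowup of a point $s$, with exceptional curve $E$. We distinguish three cases:
\[
\text{(1) } s\notin\Delta,\qquad
\text{(2) } s\in\Delta_{\mathrm{reg}},\qquad
\text{(3) } s\text{ is a node of }\Delta.
\]
Let $\Delta'$ be the strict transform of $\Delta$ in cases (1) and (2), and its union with $E$ in case (3). These operations reverse the three admissible contractions.

Fix a presentation of the completion of $\cA$ at $s$ as in Definition~\ref{def:standard}. In cases (2) and (3), it has the respective bases
\begin{equation}\label{eq:bases}
e_{11},\ e_{22},\ e_{12},\ z=ue_{21}
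\qquad\text{and}\qquad
1,\ i,\ j,\ z=ij.
\end{equation}
Put $\cA'=\pi^*\cA$ in case (1). In the other two cases, let $\bar z$ be the image of $z$ in $\cA\otimes\CC(s)$. Define $\cA'\subset\pi^*\cA(E)$ to be the inverse image of the line subbundle
\[
\cO_E(E)\otimes\CC\bar z\subset\pi^*\cA(E)|_E.
\]
After base change to $\widehat\cO_{S,s}$, we have
\begin{equation}\label{eq:blowup-order}
\cA'\simeq\cO^{\oplus4}\quad\text{in case (1)},\qquad
\cA'\simeq\cO^{\oplus3}\oplus\cO(E)z\quad\text{in cases (2) and (3)}.
\end{equation}

For the calculations, let $\epsilon$ be the canonical section of $\cO(E)$, and write
\[
u=\epsilon u',\qquad v=\epsilon v',\qquad z=\epsilon w.
\]
The sections $u',v'$ of $\cO(-E)$ restrict to a basis of $H^0(\cO_E(1))$, and $w$ is a section of $\cA'(-E)$.

\begin{lemma}\label{lem:blowup-order}
The sheaf $\cA'$ is a standard order with discriminant $\Delta'$ and the same generic algebra as $\cA$. Moreover, $R\pi_*\cA'=\cA$ and $H^1(E,\cA'|_E)=0$.
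\end{lemma}

\begin{proof}
The last assertions follow from \eqref{eq:blowup-order}, since $R\pi_*\cO(E)=\cO_S$ and $\cO_E(E)=\cO_E(-1)$. The first assertion is clear in case (1). In case (2), it follows from the description
\[
\cA'\simeq\begin{pmatrix}\cO&\cO\\\cO(-\Delta')&\cO\end{pmatrix}
\]
over $\widehat\cO_{S,s}$. In case (3), we have
\begin{equation}\label{eq:node-relations}
w^2=-u'v',\qquad iw=-wi=u'j,\qquad wj=-jw=v'i,
\end{equation}
so $\cA'$ is a subalgebra. On the chart $u'=1$ it is $(\epsilon,-v')$, with generators $i,w$. On the chart $v'=1$ it is $(\epsilon,-u')$, with generators $j,w$. These descriptions give the required local forms. The residue along $E$ is $v'/u'$, which is not a square in $\CC(E)$.
\end{proof}

Call an $\cA'$-module $F$ \emph{$\pi$-null} if $R\pi_*F=0$.

\begin{lemma}\label{lem:null}
There is a $\pi$-null module $N$ with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
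\item every $\pi$-null module is a direct sum of copies of $N$, and $\Ext^1_{\cA'}(N,N)=0$;
\item $N\simeq\cO_E(-1)^{\oplus2}$ as a sheaf, and $N$ is simple at the generic point of $E$;
\item $N$ is a submodule of $\cA'(E)|_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the blowup formula \cite{Orl93}, the underlying sheaf of a $\pi$-null module is $\cO_E(-1)\otimes W$ for a finite-dimensional vector space $W$. In case (1), a module structure on it is an $M_2(\CC)$-module structure on $W$. In the other cases, the first three elements in \eqref{eq:bases} act by endomorphisms of $W$. The element $w$ acts by
\[
L=u'A+v'B,\qquad A,B\in\End(W).
\]

In case (2), the idempotents give $W=W_1\oplus W_2$. Let $D\colon W_2\to W_1$ be the action of $e_{12}$. Both $A$ and $B$ are maps from $W_1$ to $W_2$. The relations $e_{12}w=u'e_{11}$ and $we_{12}=u'e_{22}$ say that $D$ is invertible, $A=D^{-1}$, and $B=0$. Thus taking $W_1$ is a fully faithful functor to vector spaces.

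In case (3), let $I,J$ be the actions of $i,j$. The first two relations in \eqref{eq:node-relations} give
\[
A^2=B^2=0,\qquad AB+BA=-1,\qquad IA=-AI=J,\qquad IB=BI=0.
\]
It follows that
\[
I=-I(AB+BA)=-IAB=AIB=0,\qquad J=0.
\]
The remaining data make $W$ a module over the algebra generated by $A,B$ with the displayed relations. This algebra is $M_2(\CC)$.

In each case, the $\pi$-null modules form a full subcategory of a semisimple category with one simple object, and this object has $\dim W=2$. It remains to realize it. The algebra $\cA'|_E$ has a left ideal with underlying sheaf $\cO_E^{\oplus2}$. In cases (1) and (2), take the second column. In case (3), take $\cO_Ei\oplus\cO_Ej$; this is a left ideal by \eqref{eq:node-relations}, since $i^2,j^2,ij$ are divisible by $\epsilon$ in $\cA'$. Its twist by $\cO(E)$ is a $\pi$-null module $N$. This proves (iii). It also proves (i), because $\pi$-null modules are closed under extensions.

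Finally, every module over $\cA'\otimes\CC(E)$ has even dimension over $\CC(E)$. In cases (1) and (2), this algebra is a $2\times2$ matrix algebra. In case (3), it contains the quadratic field generated by $w$. This proves (ii).
\end{proof}

\subsection{Lifting a tilting bundle}\label{subsec:lifting}

We keep the notation of Subsection~\ref{subsec:blowup} and consider the right $\cA'$-module
\[
N^\dagger=\sExt^1_{\cA'}(N,\cA').
\]
By Lemma~\ref{lem:projective}, $N$ has local projective dimension one. Its support is a curve. For every left module $F$, the local-to-global spectral sequence therefore gives
\begin{equation}\label{eq:ext-two}
\Ext^2_{\cA'}(N,F)\simeq H^1(N^\dagger\otimes_{\cA'}F),\qquad
\Ext^k_{\cA'}(N,F)=0\quad(k\ge3).
\end{equation}

\begin{lemma}\label{lem:dual}
The module $N^\dagger$ is generated over $\cA'$ by its global sections, and $H^1(N^\dagger)=0$. The module $N$ has no higher self-extensions.
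\end{lemma}

\begin{proof}
Apply $\sHom_{\cA'}(N,-)$ to
\[
0\longrightarrow\cA'\xrightarrow{\ \epsilon\ }\cA'(E)\longrightarrow\cA'(E)|_E\longrightarrow0.
\]
Since $\epsilon$ annihilates $N$, we obtain
\[
N^\dagger\simeq\sHom_{\cA'}\bigl(N,\cA'(E)|_E\bigr).
\]
By Lemma~\ref{lem:null}(iii), this sheaf has a global section that is nonzero at the generic point of $E$.

At that point $\cA'$ is a hereditary order, so $\Ext^1(-,\cA')$ is an exact duality between left and right modules of finite length. Lemma~\ref{lem:null}(ii) shows that $N^\dagger$ is generically simple. Hence the submodule $N_0\subset N^\dagger$ generated by all global sections has finite colength.

Now $N_0$ is a quotient of a sum of copies of $\cA'|_E$. Thus $H^1(N_0)=0$, by Lemma~\ref{lem:blowup-order}. Since also $H^0(N_0)=H^0(N^\dagger)$, the finite-length sheaf $N^\dagger/N_0$ has no sections. It is therefore zero, and the first two assertions follow.

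Consequently $N^\dagger\otimes_{\cA'}N$ is a quotient of a sum of copies of $N\simeq\cO_E(-1)^{\oplus2}$. Its first cohomology vanishes. Together with \eqref{eq:ext-two} and Lemma~\ref{lem:null}(i), this proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:lifting}
If $\cA$ admits a tilting bundle, then so does $\cA'$.
\end{proposition}

\begin{proof}
The functor $\Phi=\cA'\otimes^{\mathbf L}_{\pi^{-1}\cA}\pi^{-1}(-)$ preserves bounded derived categories by Lemma~\ref{lem:projective}. It has right adjoint $R\pi_*$, and it is fully faithful by Lemma~\ref{lem:blowup-order}. Let $T$ be a tilting bundle for $\cA$, and put $P=\Phi(T)$. This is an $\cA'$-bundle without higher self-extensions. Adjunction gives $\Ext^*_{\cA'}(P,N)=0$.

For $F\in\Db(S',\cA')$, the cone of $\Phi R\pi_*F\to F$ has zero direct image. The fibers of $\pi$ have dimension at most one, so the cohomology modules of the cone are $\pi$-null. By Lemma~\ref{lem:null}, $P\oplus N$ generates $\Db(S',\cA')$.

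Since $T$ generates $\Db(S,\cA)$, the projective module $T_s$ maps onto every simple $\cA_s$-module. It is therefore a projective generator. Hence
\begin{equation}\label{eq:progenerator}
\text{near $E$, each of $P$ and $\cA'$ is a direct summand of a finite sum of copies of the other.}
\end{equation}
Lemma~\ref{lem:dual} and \eqref{eq:ext-two} now give $\Ext^k_{\cA'}(N,P)=0$ for $k\ge2$. Lemma~\ref{lem:gluing} produces an extension
\begin{equation}\label{eq:final-extension}
0\longrightarrow P^{\oplus m}\longrightarrow V\longrightarrow N\longrightarrow0
\end{equation}
such that $P\oplus V$ is a generator without higher self-extensions.

It remains to show that $V$ is an $\cA'$-bundle. Put $P^\vee=\sHom_{\cA'}(P,\cA')$. Dualizing \eqref{eq:final-extension} gives an exact sequence of right modules
\[
(P^\vee)^{\oplus m}\longrightarrow N^\dagger\longrightarrow\sExt^1_{\cA'}(V,\cA')\longrightarrow0.
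\]
The components of the first map form a basis of
\[
\Hom_{\cA'}(P^\vee,N^\dagger)\simeq H^0(N^\dagger\otimes_{\cA'}P)\simeq\Ext^1_{\cA'}(N,P).
\]
Maps to $N^\dagger$ depend only on a neighborhood of $E$. By Lemma~\ref{lem:dual} and \eqref{eq:progenerator}, the first map is therefore surjective. Thus $\sExt^1_{\cA'}(V,\cA')=0$. As $V$ has local projective dimension at most one, it is locally projective.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
If $\Delta=\varnothing$, then $\cA$ is Azumaya and splits, since $\Br(S)=0$. The assertion is then \cite[Theorem~1.1]{HP14}.

Otherwise, let $\beta$ be the class of $\cA$. Proposition~\ref{prop:contraction} gives a sequence of admissible contractions
\[
(S,\Delta)=(S_n,\Delta_n)\longrightarrow\cdots\longrightarrow(S_0,\Delta_0),
\]
where $S_0$ is $\PP^2$ or a Hirzebruch surface and $\Delta_0$ is anticanonical. Each component of $(\Delta_0)_{\mathrm{reg}}$ is identified with a component of $\Delta_{\mathrm{reg}}$. Thus $\beta$ is ramified on $S_0$ exactly along $\Delta_0$, and its residues are \'etale over the smooth locus.

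By Proposition~\ref{prop:plane} or~\ref{prop:ruled}, some standard order on $S_0$ with class $\beta$ admits a tilting bundle. Applying Lemma~\ref{lem:blowup-order} and Proposition~\ref{prop:lifting} successively gives such an order on $S$. Lemma~\ref{lem:morita} transfers its tilting bundle to $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\rho(X/S)=1$. By Lemma~\ref{lem:betti} and Theorem~\ref{thm:orders}, the even Clifford algebra $\cB_0$ admits a tilting bundle $T$. Choose a tilting bundle $T_S$ on $S$ \cite[Theorem~1.1]{HP14} and an ample line bundle $H$ on $S$. Put
\[
P=f^*T_S,\qquad Q=\Psi(T\otimes H^{-n}).
\]
Both are vector bundles on $X$, since $T$ is locally projective over $\cB_0$. By \eqref{eq:kuznetsov}, neither has higher self-extensions, their sum generates $\Db(X)$, and $\Ext^*(P,Q)=0$. For $n\gg0$, Serre vanishing on $S$ gives
\[
\Ext^k(Q,P)\simeq H^0\bigl(S,R^kf_*\sHom(\Psi(T),P)\otimes H^n\bigr).
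\]
This group vanishes for $k\ge2$, because the fibers of $f$ are curves. Lemma~\ref{lem:gluing} gives a tilting bundle on $X$.

Now suppose that $\rho(X/S)>1$, and contract an extremal ray over $S$. The contraction $X\to X'$ is birational and has fibers of dimension at most one. By Mori's classification \cite[Theorem~3.3]{Mor82}, it is the blowup of a smooth curve $\Gamma$ in a smooth threefold $X'$. The curve $\Gamma$ does not lie in a fiber over $S$, since the fibers of $f$ are one-dimensional. Thus $-K_{X'}$ has positive degree on every curve in a fiber, and $X'\to S$ is a conic bundle with the same generic fiber. We have
\[
b_3(X)=b_3(X')+2g(\Gamma),
\]
so $b_3(X')=0$ and $\Gamma\simeq\PP^1$. By induction on the relative Picard number, $X'$ has a tilting bundle. A blowup has a tilting bundle whenever the ambient variety and the smooth center do \cite[Theorem~1.1]{Bak26}. Hence $X$ has one.
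\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:big}]
Condition (i) implies (ii), and (ii) implies (iii) by \cite[Theorem~5.1]{BH13}. Assume (iii). The contractions in the preceding proof lead to a conic bundle over $S$ of relative Picard number one, with $b_3=0$ and discriminant $\Delta$. By Lemma~\ref{lem:betti}, $\Delta$ satisfies \eqref{eq:genus-one}. If $\Delta\ne\varnothing$, Lemma~\ref{lem:big} gives $|2K_S+\Delta|=\varnothing$. If $\Delta=\varnothing$, this holds because $S$ is rational. Theorem~\ref{thm:main} now gives (i).
\end{proof}

\end{document}
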